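\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\Lset}{\mathcal L}
\newcommand{\Obs}{\mathcal O}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\sat}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\conf}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\prem}{\mathit{prem}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\sem}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{When are prime recursive formulae characteristic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir proved that, over finite loop-free processes, a formula in the modal logic of a semantics in van Glabbeek's spectrum is characteristic if and only if it is consistent and prime. This paper extends their theorem to processes with loops and formulae with recursion. For every semantics in the spectrum, and more generally for every semantics whose observations are generated by a suitable grammar, a consistent and prime formula with greatest fixed points is characteristic for a finite-state process. In the spectrum the same holds for least fixed points. For every branching time semantics other than bisimilarity, it fails once a least fixed point may enclose greatest ones. We also replace the decomposability condition of those authors by a necessary and sufficient one, and settle the case of conformance simulation, which they left open.

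\medskip
\noindent\emph{Keywords:} process semantics, characteristic formulae, prime formulae, fixed points, filtration
\end{abstract}

\section{Introduction}

A reactive system may be specified by a formula and verified by model checking. It may also be specified by another system and verified by checking a behavioural preorder. The two tasks coincide for \emph{characteristic formulae}~\cite{GS86,SI94}, whose models are precisely the processes above a given one. One would like to recognize these formulae by a purely logical property.

Boudol and Larsen~\cite{BL92} found such a property for the logic of modal refinement. There, the characteristic formulae are those that are consistent and \emph{prime}, meaning that they entail a disjunction only by entailing a disjunct. The same holds for covariant-contravariant simulation~\cite{AFFIP11}. Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{ADFI19} named this correspondence \emph{characterization by primality}. They proved it for all logics that are \emph{decomposable}, and showed that the logics of van Glabbeek's spectrum~\cite{vG01,dFGPR13} are decomposable over finite loop-free processes. Their theorem underlies the recent complexity classification of Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir~\cite{AACI25,AACI25b}, who note that it extends to the $n$-nested simulations.

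These results about the spectrum exclude loops from processes and recursion from formulae. Yet reactive systems usually have loops, and their characteristic formulae are written with greatest fixed points~\cite{SI94,AILS12}. To our knowledge, the only semantics in the spectrum for which characteristic recursive formulae have been identified is bisimilarity~\cite{AAFI20}. That case is special: the logic is closed under negation, so any two models of a prime formula are equivalent, and the finite model property does the rest. What happens for the other semantics? Is a consistent and prime recursive formula characteristic, and can the process it describes be taken to have finitely many states?

After the preliminaries of Section~\ref{sec:prelim}, we obtain the following answers.
\begin{itemize}
\item Section~\ref{sec:abstract} gives an elementary condition that is necessary and sufficient for a prime formula of an arbitrary logic to be characteristic (Theorem~\ref{thm:criterion}). It implies the decomposability theorem of~\cite{ADFI19}. It also shows that, over finite loop-free processes, characterization by primality holds for \emph{every} bisimulation-invariant logic that can express traces (Corollary~\ref{cor:finite}).

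\item Section~\ref{sec:nu} contains our main result. For every semantics given by an \emph{admissible} set of observations, a formula with greatest fixed points is consistent and prime if and only if it is characteristic for a finite-state process (Theorems~\ref{thm:least} and~\ref{thm:main}).

\item Section~\ref{sec:appl} applies this to all the linear time and branching time semantics of the spectrum and to all nested simulations, and treats least fixed points as well (Theorem~\ref{thm:spectrum}). It also proves characterization by primality for conformance simulation (Theorem~\ref{thm:conf}), the problem left open in~\cite[Section~6.1]{ADFI19}.

\item Section~\ref{sec:limits} shows that the main result cannot be reached through decomposability, and that it fails for the alternation-free $\mu$-calculus (Theorem~\ref{thm:mixed}). Moreover, the original theorem of Boudol and Larsen does \emph{not} extend to greatest fixed points over finite-state systems (Proposition~\ref{prop:mts}).
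\end{itemize}

The proof of the main result has two steps. The first uses compactness to obtain a least model, which may be infinite. This argument is known in description logic, where Lutz and Wolter~\cite[Theorem~3.10]{LW17} use it to derive materializability from a disjunction property. The second step collapses that model by a filtration in the classical sense~\cite[Section~2.3]{BRV01}. The difficulty is that a filtration usually creates new behaviour, whereas our model must remain least with respect to infinitely many observations. We overcome it by means of a congruence of finite index on observations (Lemma~\ref{lem:congruence}).

\section{Logical preorders and recursive formulae}\label{sec:prelim}

\subsection{Characteristic and prime formulae}

We use the framework of~\cite{ADFI19}. A \emph{logic} over a non-empty set $P$ is a set $\Lset$ of formulae, each with a denotation $\sat\phi\subseteq P$. We put $\Lset(p)=\{\phi\in\Lset\mid p\in\sat\phi\}$. The \emph{logical preorder} is given by $p\lesssim_\Lset q$ iff $\Lset(p)\subseteq\Lset(q)$, and $p^\uparrow=\{q\in P\mid p\lesssim_\Lset q\}$.

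\begin{definition}
A formula $\phi\in\Lset$ is
\begin{itemize}
\item \emph{consistent} if $\sat\phi\neq\emptyset$;
\item \emph{prime} if, for every finite non-empty $\Psi\subseteq\Lset$ with $\sat\phi\subseteq\bigcup_{\psi\in\Psi}\sat\psi$, there is some $\psi\in\Psi$ with $\sat\phi\subseteq\sat\psi$;
\item \emph{characteristic} for $p$ if $\sat\phi=p^\uparrow$.
\end{itemize}
\end{definition}

Denotations are upwards closed. Hence $\phi$ is characteristic for $p$ exactly when $p$ is a least element of $\sat\phi$, that is, when
\begin{equation}\label{eq:least}
p\in\sat\phi\quad\text{and}\quad\sat\phi\subseteq\sat\psi\ \text{ for all }\psi\in\Lset(p).
\end{equation}
It follows that characteristic formulae are consistent and prime~\cite[Theorem~1]{ADFI19}. Only the converse needs proof in what follows.

\subsection{Processes and fixed points}

Fix a finite set $\Act$ of actions. A \emph{process} is a state of a labelled transition system (LTS) over $\Act$. It is \emph{finite-state} if it reaches finitely many states, and \emph{finite} if, in addition, it reaches no cycle. We write $p|_d$ for the unfolding of $p$ cut off at depth $d$.

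Hennessy-Milner logic (HML)~\cite{HM85} is built from $\true$ and $\false$ by $\neg,\wedge,\vee,\dia a$ and $[a]$. For $w=a_1\cdots a_k$, $\dia w$ abbreviates $\dia{a_1}\cdots\dia{a_k}$. Formulae of the modal $\mu$-calculus are taken closed and in positive normal form. A \emph{$\nu$-formula} contains no least fixed point, and a \emph{$\mu$-formula} no greatest one. An HML formula counts as both. We write $\phi\models\psi$ if every process satisfying $\phi$ satisfies $\psi$.

We use four standard facts; see~\cite{AN01,BRV01,Koz88,Lar90,SE89}.
\begin{description}
\item[(F1)] Every satisfiable formula of the $\mu$-calculus has a finite-state model, and satisfiability is decidable. In particular, $\phi\models\psi$ holds as soon as it holds over finite-state processes.

\item[(F2)] The processes $p$ and $p|_d$ satisfy the same HML formulae of modal depth at most $d$. Up to bisimilarity there are finitely many processes without traces of length $d+1$, and each is bisimilar to a finite process.

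\item[(F3)] Let $\phi^k$ be the HML formula obtained from $\phi$ by replacing each fixed point with its $k$-fold unfolding, starting from $\false$ for $\mu$ and from $\true$ for $\nu$. Then $\phi$ and $\phi^k$ agree on processes that reach at most $k$ states. Moreover, $\phi^k\models\phi$ for $\mu$-formulae, and $\phi\models\phi^k$ for $\nu$-formulae.

\item[(F4)] The $\nu$-formulae define the same properties as the components of greatest solutions of finite systems of positive modal equations. Using one variable per subformula, each right-hand side can be given one of the forms $\true$, $\false$, $Y\wedge Y'$, $Y\vee Y'$, $\dia aY$ and $[a]Y$, with $Y,Y'$ variables.
\end{description}

Consider a system $(Z=E_Z)_{Z\in V}$ as in (F4), in which the variable $Z_0$ defines $\phi$. A \emph{labelling} of an LTS assigns a set $\ell(x)\subseteq V$ to each state $x$, in such a way that $x$ satisfies $E_Z$ for all $Z\in\ell(x)$. Here a variable $Y$ is read as true at $y$ iff $Y\in\ell(y)$. By the Knaster-Tarski theorem, the greatest solution is the greatest labelling. We denote it by $\tp$. Thus $\ell(x)\subseteq\tp(x)$ for every labelling $\ell$, and $x\models\phi$ iff $Z_0\in\tp(x)$.

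\section{Characterization by primality for arbitrary logics}\label{sec:abstract}

Let $\Lset$ be any logic over $P$. The criterion below localizes a familiar fact from the logic of domains (cf.~\cite{Abr91}): an open set that is compact and prime is the upwards closure of a point.

\begin{definition}
A set $R\subseteq P$ is \emph{compact} if every cover of $R$ by denotations of formulae has a finite subcover. A \emph{remainder} of $\phi$ is a set $\sat\phi\setminus\bigcup_{\psi\in\Psi}\sat\psi$, where $\Psi\subseteq\Lset$ is finite and possibly empty.
\end{definition}

A set is compact if it has a least element, or if it meets finitely many classes of logically equivalent processes.

\begin{theorem}\label{thm:criterion}
A formula is characteristic if and only if it is prime and has a non-empty compact remainder. In that case it is characteristic for some element of each such remainder.
\end{theorem}

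\begin{proof}
If $\phi$ is characteristic, then it is prime, and $\sat\phi$ is a remainder with a least element.

Conversely, let $\phi$ be prime and let $R=\sat\phi\setminus\bigcup_{\psi\in\Psi}\sat\psi$ be a non-empty compact remainder. Put $N=\{\psi\in\Lset\mid\sat\phi\not\subseteq\sat\psi\}$. Since $R\ne\emptyset$, we have $\Psi\subseteq N$. If $N$ covered $R$, so would a finite non-empty $\Psi'\subseteq N$. Then $\Psi\cup\Psi'\subseteq N$ would cover $\sat\phi$, contradicting primality. So some $p\in R$ satisfies no formula in $N$, which is~\eqref{eq:least}.
\end{proof}

In~\cite{ADFI19}, a logic is called \emph{decomposable} if each consistent formula $\phi$ is characteristic or satisfies $\sat\phi=\sat\chi\cup\sat\psi$, where $\chi$ is characteristic for some $p\notin\sat\psi$. In the latter case, $p$ is a least element of the remainder $\sat\phi\setminus\sat\psi$. So Theorem~\ref{thm:criterion} implies~\cite[Theorem~2]{ADFI19}. It also allows us to dispense with any construction of characteristic formulae.

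\begin{corollary}\label{cor:finite}
Let $P$ be a set of processes. Let $\Lset$ be a logic over $P$ whose formulae are invariant under bisimilarity and which expresses $\dia w\true$ for every $w\in\Act^*$. If a prime formula has a finite model, then it is characteristic for a process bisimilar to a finite one. In particular, if $P$ consists of finite processes, the characteristic formulae are the consistent and prime ones.
\end{corollary}

\begin{proof}
Let $\phi$ have a finite model of depth $d$. Remove from $\sat\phi$ the denotations of the finitely many formulae $\dia w\true$ with $|w|=d+1$. The remainder is non-empty, and it is compact by (F2). Apply Theorem~\ref{thm:criterion}.
\end{proof}

Every logic of the spectrum in~\cite{ADFI19} meets these hypotheses, so the corollary contains Theorems~5 and~7 of that paper.

\section{Characterization by primality for greatest fixed points}\label{sec:nu}

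Corollary~\ref{cor:finite} says nothing about formulae without finite models, such as $\nu Z.\dia aZ$. To deal with them we need to know how the observations of a semantics are built.

\subsection{Admissible observations}

Let $\Sigma$ be a set of HML formulae closed under subformulae. A \emph{$\Sigma$-literal} is a formula $\sigma$ or $\neg\sigma$ with $\sigma\in\Sigma$. An HML formula is \emph{$\Sigma$-universal} if it is equivalent to one built from $\true$, $\false$ and $\Sigma$-literals using $\wedge$, $\vee$ and the modalities $[a]$.

\begin{definition}\label{def:adm}
A set $\Obs$ of HML formulae is \emph{admissible} if the following conditions hold for some such $\Sigma$.
\begin{enumerate}
\item[(i)] $\Obs$ is generated by a grammar with finitely many non-terminals and productions of the forms
\[
A\to B,\qquad A\to B\wedge C,\qquad A\to\dia aB,\qquad A\to\gamma,
\]
where $\gamma$ is $\Sigma$-universal. There may be infinitely many productions of the last form.
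\item[(ii)] Either $\Sigma$ is finite, or $\dia w\theta\in\Obs$ for every $w\in\Act^*$ and every finite non-empty conjunction $\theta$ of $\Sigma$-literals.
\end{enumerate}
\end{definition}

For a first reading one may take $\Sigma=\emptyset$. This case already covers all the semantics of~\cite[Figure~1]{ADFI19} except bisimilarity.

\begin{definition}
A \emph{logic for $\Obs$} is a logic in which every formula of $\Obs$ is expressible and all denotations are upwards closed under $\lesssim_\Obs$.
\end{definition}

The logical preorder of such a logic is $\lesssim_\Obs$. One example is the set of all $\nu$-formulae preserved by $\lesssim_\Obs$. Any part of that set which still expresses $\Obs$ is another.

We call a formula $\phi$ of the $\mu$-calculus \emph{$\Obs$-prime} if, for all finite non-empty $\Psi\subseteq\Obs$, the entailment $\phi\models\bigvee\Psi$ implies $\phi\models\psi$ for some $\psi\in\Psi$.

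\subsection{Finite-state least models}

In this subsection, $\Obs$ is admissible, with a fixed set $\Sigma$ and a fixed grammar whose start symbol is $A_0$. We also fix a satisfiable, $\Obs$-prime $\nu$-formula $\phi$, defined by $Z_0$ in a system $(Z=E_Z)_{Z\in V}$ as in (F4). We do not assume that $\phi$ is preserved by $\lesssim_\Obs$.

We classify HML formulae by the sets of variables that entail them:
\[
\prem(\psi)=\{t\subseteq V\mid x\models\psi\text{ for all finite-state $x$ with }t\subseteq\tp(x)\}.
\]
This function has finitely many values. By (F1),
\begin{equation}\label{eq:entail}
\phi\models\psi\quad\text{iff}\quad\{Z_0\}\in\prem(\psi).
\end{equation}
The key point is that its kernel is a congruence for the two operators used by the grammar.

\begin{lemma}\label{lem:congruence}
For all HML formulae $\psi,\psi'$ and all $a\in\Act$:
\begin{enumerate}
\item[(i)] $\prem(\psi\wedge\psi')=\prem(\psi)\cap\prem(\psi')$;
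\item[(ii)] if $\prem(\psi)=\prem(\psi')$, then $\prem(\dia a\psi)=\prem(\dia a\psi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), by symmetry it suffices to show that $t\notin\prem(\dia a\psi')$ implies $t\notin\prem(\dia a\psi)$.

Take a finite-state $x$ with $t\subseteq\tp(x)$ and $x\not\models\dia a\psi'$. Each $a$-successor $y$ of $x$ falsifies $\psi'$, so $\tp(y)\notin\prem(\psi')=\prem(\psi)$. Hence there is a finite-state $y^*$ with $\tp(y)\subseteq\tp(y^*)$ and $y^*\not\models\psi$. Let $x^*$ be a new state with a transition $x^*\step ay^*$ for each $x\step ay$, and a transition $x^*\step by$ for each $x\step by$ with $b\neq a$. It is finite-state and falsifies $\dia a\psi$.

Label $x^*$ by $\tp(x)$ and every other state $z$ by $\tp(z)$. The Boolean conditions hold at $x^*$ because they hold at $x$. The modal conditions hold too: for each action, the successors of $x^*$ arise from those of $x$ by replacing a state with one that has at least the same label. So this is a labelling, and $t\subseteq\tp(x)\subseteq\tp(x^*)$. Thus $t\notin\prem(\dia a\psi)$.
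\end{proof}

Next we construct a least model, with no bound on its size or its branching.

\begin{lemma}\label{lem:compact}
There are an LTS $M$, a state $r$ from which all states of $M$ are reachable, and a labelling $\ell$ of $M$ with $Z_0\in\ell(r)$, such that $\phi\models\psi$ for every $\psi\in\Obs$ true at $r$.
\end{lemma}

\begin{proof}
Consider the first-order signature with a binary relation for each action, a unary predicate for each variable in $V$, and a constant $r$. Let $\Delta$ be the theory stating that the predicates form a labelling, that $Z_0$ holds at $r$, and that $r$ falsifies each $\psi\in\Obs$ with $\phi\not\models\psi$. The last statements are first-order by the standard translation of HML.

A finite part of $\Delta$ mentions finitely many such formulae $\psi$. As $\phi$ is satisfiable and $\Obs$-prime, some model of $\phi$ falsifies all of them. Labelled by $\tp$, it satisfies that part of $\Delta$. By first-order compactness, $\Delta$ has a model. Let $M$ be the part of it that is reachable from $r$. The restriction affects neither the labelling conditions nor the truth of HML formulae.
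\end{proof}

Fix $M$, $r$ and $\ell$ as in the lemma. Two states are \emph{$\Sigma$-equivalent} if they satisfy the same formulae of $\Sigma$.

\begin{lemma}\label{lem:types}
The states of $M$ fall into finitely many $\Sigma$-equivalence classes.
\end{lemma}

\begin{proof}
If $\Sigma$ is finite, there are at most $2^{|\Sigma|}$ classes. Otherwise, let $m$ be a finite-state model of $\phi$. We show that each state $x$ of $M$ is $\Sigma$-equivalent to a state reachable from $m$.

Suppose not. For each state $m'$ reachable from $m$, choose a $\Sigma$-literal true at $x$ and false at $m'$. Let $\theta$ be the conjunction of these literals, and let $w$ label a path from $r$ to $x$. Then $r\models\dia w\theta$, and $\dia w\theta\in\Obs$ by Definition~\ref{def:adm}(ii). Lemma~\ref{lem:compact} gives $\phi\models\dia w\theta$. So $m$ reaches a state satisfying $\theta$, a contradiction.
\end{proof}

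We are ready to make the least model finite-state.

\begin{theorem}[Finite-state least models]\label{thm:least}
Let $\Obs$ be admissible and let $\phi$ be a satisfiable, $\Obs$-prime $\nu$-formula. Then there is a finite-state process $p$ such that $p\models\phi$, and $\phi\models\psi$ for every $\psi\in\Obs$ true at $p$.
\end{theorem}

\begin{proof}
For each state $x$ of $M$, put
\[
\obs(x)=\{(A,\prem(\psi))\mid\text{the non-terminal $A$ derives $\psi$, and }x\models\psi\}.
\]
Let $x\approx y$ iff $\ell(x)=\ell(y)$, $\obs(x)=\obs(y)$, and $x$ and $y$ are $\Sigma$-equivalent. This equivalence has finite index, by Lemma~\ref{lem:types} and because there are finitely many non-terminals and values of $\prem$.

Form the LTS whose states are the classes $\bar x$ of $\approx$, with $\bar x\step a\bar y$ iff $x'\step ay'$ for some $x'\approx x$ and $y'\approx y$. We prove in four steps that $p=\bar r$ has the required properties.

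\smallskip\noindent
\emph{Step 1: $p\models\phi$.} Give $\bar x$ the label $\ell(x)$, and let $Z\in\ell(x)$. If $E_Z$ is Boolean, its condition carries over from $x$. If $E_Z=\dia aY$, then $x\step ay$ for some $y$ with $Y\in\ell(y)$, and $\bar x\step a\bar y$. If $E_Z=[a]Y$ and $\bar x\step a\bar y$ is witnessed by $x'\step ay'$, then $Z\in\ell(x')$, so $Y\in\ell(y')=\ell(y)$. Hence we have a labelling, and $Z_0$ belongs to the label of $p$.

\smallskip\noindent
\emph{Step 2: for all $\sigma\in\Sigma$ and all $x$, $\bar x\models\sigma$ iff $x\models\sigma$.} We use induction on $\sigma$. The Boolean cases are immediate, and the case of $[a]$ is dual to that of $\dia a$. Let $\sigma=\dia a\sigma'$. If $x\step ay$ and $y\models\sigma'$, then $\bar x\step a\bar y$ and $\bar y\models\sigma'$. Conversely, if $\bar x\models\sigma$, there are $x'\approx x$ and $x'\step ay'$ with $\overline{y'}\models\sigma'$. Then $y'\models\sigma'$, so $x'\models\sigma$, and $x\models\sigma$ by $\Sigma$-equivalence.

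\smallskip\noindent
\emph{Step 3: if $\gamma$ is $\Sigma$-universal and $\bar x\models\gamma$, then $x\models\gamma$.} We may assume that $\gamma$ is built from $\true$, $\false$ and literals by $\wedge$, $\vee$ and boxes, and we use induction on it. Step~2 covers the literals, and the Boolean cases are immediate. If $\bar x\models[a]\gamma'$ and $x\step ay$, then $\bar x\step a\bar y$. So $\bar y\models\gamma'$, and hence $y\models\gamma'$.

\smallskip\noindent
\emph{Step 4: if $A$ derives $\psi$ and $\bar x\models\psi$, then $(A,\prem(\psi))\in\obs(x)$.} We use induction on the derivation, for all $x$ at once, and distinguish cases by its first production.
\begin{itemize}
\item $A\to\gamma$. By Step~3, $x\models\psi$.
\item $A\to B$. By induction, $B$ derives some $\psi'$ true at $x$ with $\prem(\psi')=\prem(\psi)$. Then $A$ derives $\psi'$ too.
\item $A\to B\wedge C$, with $\psi=\psi_1\wedge\psi_2$. By induction, $B$ and $C$ derive formulae $\psi_1'$ and $\psi_2'$, both true at $x$, with $\prem(\psi_i')=\prem(\psi_i)$. Then $A$ derives $\psi_1'\wedge\psi_2'$, and Lemma~\ref{lem:congruence}(i) applies.
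\item $A\to\dia aB$, with $\psi=\dia a\psi_1$. There are $x'\approx x$ and $x'\step ay'$ with $\overline{y'}\models\psi_1$. By induction, $B$ derives some $\psi_1'$ true at $y'$ with $\prem(\psi_1')=\prem(\psi_1)$. Now $A$ derives $\dia a\psi_1'$, which is true at $x'$. By Lemma~\ref{lem:congruence}(ii),
\[
(A,\prem(\psi))=(A,\prem(\dia a\psi_1'))\in\obs(x')=\obs(x).
\]
\end{itemize}

Finally, let $\psi\in\Obs$ be true at $p$. Step~4, applied to $A_0$ and $r$, gives some $\psi'\in\Obs$ true at $r$ with $\prem(\psi')=\prem(\psi)$. By Lemma~\ref{lem:compact}, $\phi\models\psi'$. By~\eqref{eq:entail}, $\phi\models\psi$.
\end{proof}

\begin{remark}\label{rem:bound}
If the grammar has $g$ non-terminals, then $p$ has at most
\[
s\cdot 2^{|V|}\cdot 2^{g\cdot 2^{2^{|V|}}}
\]
states. Here $s=2^{|\Sigma|}$ if $\Sigma$ is finite. Otherwise $s$ is the number of states of any finite-state model of $\phi$.
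\end{remark}

The main result of the paper follows.

\begin{theorem}[Characterization by primality for greatest fixed points]\label{thm:main}
Let $\Obs$ be admissible, let $P$ be a set of processes containing the finite-state ones, and let $\Lset$ be a logic for $\Obs$ over $P$. A $\nu$-formula $\phi\in\Lset$ is consistent and prime if and only if it is characteristic for a finite-state process.
\end{theorem}

\begin{proof}
Let $\phi$ be consistent and prime, and suppose that $\phi\models\bigvee\Psi$ for a finite non-empty $\Psi\subseteq\Obs$. Since $\Lset$ expresses the members of $\Psi$, we have $\sat\phi\subseteq\sat\psi$ for some $\psi\in\Psi$. By (F1), $\phi\models\psi$. So $\phi$ is $\Obs$-prime.

The process $p$ given by Theorem~\ref{thm:least} belongs to $\sat\phi$, and $p\lesssim_\Obs q$ for every $q\in\sat\phi$. As $\lesssim_\Obs$ is the logical preorder of $\Lset$, the formula $\phi$ is characteristic for $p$.
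\end{proof}

\section{Applications to process semantics}\label{sec:appl}

\subsection{Van Glabbeek's spectrum}

The observations of the spectrum depend on a set $\Gamma$ of local tests and on where those tests may be made~\cite{vG01,dFGPR13}. With $a$ ranging over $\Act$ and $\gamma$ over $\Gamma$, there are three shapes:
\[
\begin{array}{ll}
\text{branching:} & A\to\true\mid A\wedge A\mid\dia aA\mid\neg\gamma,\\
\text{linear, tests at the end:} & A\to\dia aA\mid B,\qquad B\to\true\mid H\wedge B,\\
\text{linear, tests throughout:} & A\to\true\mid\dia aA\mid H\wedge A.
\end{array}
\]
In the linear shapes the tests are either \emph{negative}, with $H\to\neg\gamma$, or \emph{two-sided}, with $H\to\neg\gamma\mid\gamma$. Table~\ref{tab:spectrum} defines a set $\Obs_X$ for each semantics $X$ in it.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|cc|cc}
 & branching & \multicolumn{2}{c|}{at the end} & \multicolumn{2}{c}{throughout}\\
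$\Gamma$ & & neg. & two-sided & neg. & two-sided\\ \hline
$\emptyset$ & $\sem S$ & $\sem T$ & & & \\
$\{\bigvee_a\dia a\true\}$ & $\sem{CS}$ & $\sem{CT}$ & & & \\
$\{\dia a\true\mid a\in\Act\}$ & $\sem{RS}$ & $\sem F$ & $\sem R$ & $\sem{FT}$ & $\sem{RT}$\\
$\{\dia w\true\mid w\in\Act^*\}$ & $\sem{TS}$ & $\sem{IF}$ & $\sem{PF}$ & $\sem{IFT}$ & $\sem{PFT}$\\
$\Obs_{\sem S}$ & $\sem{2S}$ & $\sem{I2}$ & $\sem{P2}$ & $\sem{I2T}$ & $\sem{P2T}$
\end{tabular}
\caption{Observations for the spectrum, with the names used in~\cite{ADFI19}. The first column of semantics lists simulation and complete, ready, trace and 2-nested simulation. The others list the trace, failure and readiness semantics and their refinements.}
\label{tab:spectrum}
\end{table}

We add the nested simulations~\cite{GV92} and bisimilarity. Put $\Obs_{1\sem S}=\Obs_{\sem S}$, let $\Obs_{(n+1)\sem S}$ have the branching shape with $\Gamma=\Obs_{n\sem S}$, and let $\Obs_{\sem{BS}}$ be HML. By the \emph{spectrum} we mean all these semantics, and we write $\lesssim_X$ for the preorder induced by $\Obs_X$. Over finite-state processes, these sets of formulae are the usual modal characterizations, written without superfluous disjunctions. Each $\Obs_X$ contains all the formulae $\dia w\true$.

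\begin{lemma}\label{lem:adm}
$\Obs_X$ is admissible for every $X$ in the spectrum.
\end{lemma}

\begin{proof}
For the semantics in Table~\ref{tab:spectrum}, take $\Sigma=\emptyset$. Each $\gamma\in\Gamma$ is built from $\true$ by $\wedge$, $\vee$ and diamonds, so $\neg\gamma$ is $\emptyset$-universal. In the two-sided cases, replace the productions $H\to\gamma$ with $H\to G$, where $G$ generates $\Gamma$. For the last three rows, this is done respectively by
\[
G\to\dia aG',\ G'\to\true;\qquad G\to\true\mid\dia aG;\qquad G\to\true\mid G\wedge G\mid\dia aG.
\]

For $n\sem S$ with $n\geq3$, take $\Sigma=\Obs_{(n-2)\sem S}$. An induction on $m$ shows that $\Obs_{m\sem S}\subseteq\Obs_{(m+1)\sem S}$ and that $\Obs_{m\sem S}$ is closed under subformulae. A formula of $\Obs_{(n-1)\sem S}$ is built from $\true$ and $\Sigma$-literals by $\wedge$ and diamonds, so its negation is $\Sigma$-universal. This gives Definition~\ref{def:adm}(i). Condition (ii) holds because $\Obs_{n\sem S}$ contains all $\Sigma$-literals and is closed under $\wedge$ and diamonds.

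For $\sem{BS}$, let $\Sigma$ be HML and use a production $A_0\to\gamma$ for each formula $\gamma$.
\end{proof}

\begin{theorem}[Characterization by primality for the spectrum]\label{thm:spectrum}
Let $X$ be in the spectrum, let $P$ be a set of processes containing the finite-state ones, and let $\Lset$ be a logic for $\Obs_X$ over $P$.
\begin{enumerate}
\item[(i)] A $\nu$-formula of $\Lset$ is consistent and prime if and only if it is characteristic for a finite-state process.
\item[(ii)] A $\mu$-formula of $\Lset$ is consistent and prime if and only if it is characteristic for a finite process.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:adm}.

For (ii), a consistent $\mu$-formula $\phi$ has a finite-state model $m$ by (F1). By (F3), $m\models\phi^k$ for some $k$. If $d$ is the modal depth of $\phi^k$, then the finite process $m|_d$ satisfies $\phi^k$, and hence $\phi$. The formulae of $\Lset$ are invariant under bisimilarity, since bisimilarity is included in $\lesssim_X$. So Corollary~\ref{cor:finite} applies.
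\end{proof}

From now on, $P$ is the set of finite-state processes unless stated otherwise, and $\nu\Lset_X$ is the set of $\nu$-formulae preserved by $\lesssim_X$ over $P$. Call $X$ \emph{simulation-based} if it is $\sem S$, $\sem{CS}$, $\sem{RS}$, $\sem{TS}$ or some $n\sem S$. For such an $X$, with set of tests $\Gamma$, put
\[
K_X(p)=\{q\mid\text{every $\gamma\in\Gamma$ true at $q$ is true at $p$}\}.
\]
By the Hennessy-Milner argument, $\lesssim_X$ is the largest simulation that relates $p$ to $q$ only if $q\in K_X(p)$. In particular, $\lesssim_{n\sem S}$ is the largest simulation whose inverse is included in $\lesssim_{(n-1)\sem S}$, where $\lesssim_{0\sem S}$ is the universal relation. The next lemma recalls the standard construction of characteristic formulae~\cite{SI94,AILS12}.

\begin{lemma}\label{lem:chi}
For simulation-based $X$ and finite-state $p$, one can construct $\nu$-formulae $\kappa_X(p)$ and $\chi_X(p)$ that define $K_X(p)$ and $\{q\mid p\lesssim_Xq\}$, respectively.
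\end{lemma}

\begin{proof}
All equations below are given their greatest solution, and $x$ ranges over the states reachable from $p$. Given $\kappa_X$, the formula $\chi_X(p)$ is the component $Z_p$ of
\[
Z_x=\kappa_X(x)\wedge\textstyle\bigwedge_{a}\bigwedge_{x\step ax'}\dia aZ_{x'}.
\]
If $\Gamma$ is finite, let $\kappa_X(p)$ be the conjunction of the formulae $\neg\gamma$ true at $p$. For $\sem{TS}$, take the component $W_{\{p\}}$ of $W_\emptyset=\false$ and $W_U=\bigwedge_a[a]W_{Ua}$. Here $U$ ranges over the non-empty sets of states, and $Ua$ is the set of $a$-successors of members of $U$. For $n\sem S$ with $n\ge2$, put $\chi_{0\sem S}(x)=\true$ and, by induction on $n$, take the component $W_p$ of
\[
W_x=\chi_{(n-2)\sem S}(x)\wedge\textstyle\bigwedge_a[a]\bigvee_{x\step ax'}W_{x'}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bijection}
Let $X$ be simulation-based. Up to equivalence on both sides, $\chi_X$ is a bijection from the finite-state processes to the consistent and prime formulae of $\nu\Lset_X$. It is decidable whether a given formula of $\nu\Lset_X$ is characteristic.
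\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:spectrum}(i) and Lemma~\ref{lem:chi}. For the second, check that the formula is satisfiable and search for a finite-state model of it. Then test whether it is equivalent to $\chi_X(p)$ for one of the finitely many $p$ within the bound of Remark~\ref{rem:bound}. These tests are effective by (F1).
\end{proof}

\subsection{Conformance simulation}

Conformance simulation is characterized by the logic $\Lset_{\sem C}$ built from $\true$, $\false$, $\wedge$, $\vee$ and the modalities $\conf a\psi=\dia a\true\wedge[a]\psi$~\cite{FFP10}. Its preorder has infinite descending chains of finite processes, which defeats the method used for the spectrum in~\cite{ADFI19}. Admissibility is not affected by such chains.

\begin{theorem}[Characterization by primality for conformance simulation]\label{thm:conf}\leavevmode
\begin{enumerate}
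\item[(i)] Over finite-state processes, a $\nu$-formula in any logic for $\Lset_{\sem C}$ is consistent and prime if and only if it is characteristic.
\item[(ii)] Over finite processes, a formula of $\Lset_{\sem C}$ is consistent and prime if and only if it is characteristic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma=\{\true\}\cup\{\dia a\true\mid a\in\Act\}$. This set is finite, and every formula of $\Lset_{\sem C}$ is $\Sigma$-universal. So $\Lset_{\sem C}$ is admissible, with a single non-terminal, and (i) follows from Theorem~\ref{thm:main}.

For (ii), let $\phi$ be consistent and prime over finite processes. By (F1) and (F2), entailment between HML formulae can be tested on finite processes. Hence $\phi$ is $\Lset_{\sem C}$-prime, and Theorem~\ref{thm:least} gives a finite-state least model $p$. If $d$ is the modal depth of $\phi$, the finite process $p|_d$ satisfies $\phi$.

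It remains to show that $p|_d$ is below $p$. We prove, by induction on $\psi\in\Lset_{\sem C}$, that $x|_e\models\psi$ implies $x\models\psi$, for all $x$ and $e$. The Boolean cases are immediate. If $x|_e\models\conf a\psi'$, then $e>0$ and $x$ has an $a$-successor. For every $a$-successor $y$ of $x$, the process $y|_{e-1}$ is an $a$-successor of $x|_e$, so it satisfies $\psi'$. By induction, $y\models\psi'$. Thus $x\models\conf a\psi'$.
\end{proof}

\section{Limits of characterization by primality}\label{sec:limits}

We now assume that $\Act$ contains distinct actions $a$ and $b$, and put
\[
\phi_\infty=\nu Z.(\dia aZ\vee\dia bZ).
\]
An ultimately periodic word $\beta\in\{a,b\}^\omega$ is identified with a finite-state process whose only path is labelled by $\beta$. Every finite-state model of $\phi_\infty$ has such a word as an infinite trace.

\subsection{Failure of decomposability}

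Theorem~\ref{thm:spectrum} cannot be deduced from~\cite[Theorem~2]{ADFI19}, even for simulation. In particular, decomposability is not necessary for characterization by primality.

\begin{proposition}
The logic $\nu\Lset_{\sem S}$ is not decomposable.
\end{proposition}

\begin{proof}
The formula $\phi_\infty$ is consistent and belongs to $\nu\Lset_{\sem S}$. Suppose that $\sat{\phi_\infty}=p^\uparrow\cup\sat\psi$, with $\psi\in\nu\Lset_{\sem S}$ and $p\notin\sat\psi$. Taking $\psi=\false$, this includes the case that $\phi_\infty$ is characteristic.

Let $\beta\in\{a,b\}^\omega$ be an ultimately periodic trace of $p$. As $\beta\lesssim_{\sem S}p$, we have $\beta\not\models\psi$, and so $\beta\not\models\psi^k$ for some $k$, by (F3). Choose an ultimately periodic $\beta'\neq\beta$ in $\{a,b\}^\omega$ that agrees with $\beta$ up to the modal depth of $\psi^k$. Then $\beta'\not\models\psi^k$, and hence $\beta'\not\models\psi$. But $\beta'\models\phi_\infty$, so $p\lesssim_{\sem S}\beta'$. This is impossible, because some prefix of $\beta$ is not a trace of $\beta'$.
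\end{proof}

\subsection{Mixing least and greatest fixed points}

The two parts of Theorem~\ref{thm:spectrum} cannot be combined, even without alternation. Given finite-state processes $u$ and $v$, define
\[
p_0=a.p_0+b.u+b.v,\qquad p_{k+1}=a.p_k+b.u .
\]

\begin{lemma}\label{lem:chain}
Let $n\geq1$ and $v\lesssim_{(n-1)\sem S}u$. For all $j,k$:
\begin{enumerate}
\item[(i)] $p_j\lesssim_{(n-1)\sem S}p_k$;
\item[(ii)] $p_{k+1}\lesssim_{n\sem S}p_k$;
\item[(iii)] if $X$ is simulation-based and $v\not\lesssim_Xu$, then $p_k\not\lesssim_Xp_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction on $m\le n-1$ that $\lesssim_{m\sem S}$ contains all pairs $(p_j,p_k)$. This is trivial for $m=0$. For $m\ge1$, adding these pairs to $\lesssim_{m\sem S}$ gives a simulation, since $v\lesssim_{m\sem S}u$. By induction, its inverse is included in $\lesssim_{(m-1)\sem S}$.

(ii) Adding the pairs $(p_{k+1},p_k)$ to $\lesssim_{n\sem S}$ gives a simulation. By (i), its inverse is included in $\lesssim_{(n-1)\sem S}$.

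(iii) Along the trace $a^kb$, the process $p_k$ can reach $v$, whereas $p_{k+1}$ reaches only $u$.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $X$ be simulation-based. There is a formula $\phi$, consisting of one least fixed point applied to closed $\nu$-formulae, that is preserved by $\lesssim_X$ and has the following property. In every logic for $\Obs_X$ over the finite-state processes that contains $\phi$, it is consistent and prime but not characteristic.
\end{theorem}

\begin{proof}
We first choose $n$, $u$ and $v$ such that $\lesssim_{n\sem S}$ is included in $\lesssim_X$, $v\lesssim_{(n-1)\sem S}u$ and $v\not\lesssim_Xu$.
\begin{itemize}
\item For $\sem S$, take $n=1$ and $(v,u)=(b.0,0)$.
\item For $\sem{CS}$, $\sem{RS}$ and $\sem{TS}$, take $n=2$ and $(v,u)=(0,b.0)$.
\item If $(v,u)$ serves for $n\sem S$, then the resulting pair $(p_1,p_0)$ serves for $(n+1)\sem S$. Indeed, Lemma~\ref{lem:chain} gives $p_1\lesssim_{n\sem S}p_0$ and $p_0\not\lesssim_{n\sem S}p_1$, and the latter implies $p_1\not\lesssim_{(n+1)\sem S}p_0$.
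\end{itemize}
By Lemma~\ref{lem:chain}, the processes $p_k$ form a strictly descending chain for $\lesssim_X$. Moreover, $K_X(p_k)=K_X(p_0)$ for all $k$ by part (i) of that lemma. For $\sem{CS}$, $\sem{RS}$ and $\sem{TS}$, this uses the fact that simulation equivalent processes have the same traces.

With the formulae of Lemma~\ref{lem:chi}, put
\[
\phi=\mu Y.\Bigl(\chi_X(p_0)\vee\bigl(\kappa_X(p_0)\wedge\dia b\chi_X(u)\wedge\dia aY\bigr)\Bigr).
\]
A process is above $p_{k+1}$ iff it lies in $K_X(p_0)$, has a $b$-successor above $u$, and has an $a$-successor above $p_k$. By induction, iterating the body $k+1$ times from the empty set gives $p_k^\uparrow$. As all processes are finite-state, $\sat\phi=\bigcup_kp_k^\uparrow$. So $\phi$ is consistent and preserved by $\lesssim_X$.

If finitely many formulae cover $\sat\phi$, one of them holds at infinitely many $p_k$. Its denotation is upwards closed, so it includes $\sat\phi$. Thus $\phi$ is prime. A least element of $\sat\phi$ would lie above some $p_k$ and below $p_{k+1}$, which is impossible. So $\phi$ is not characteristic.
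\end{proof}

\subsection{Inadmissible observations}

Definition~\ref{def:adm}(i) makes two restrictions, and neither can simply be dropped. The first is that there are finitely many non-terminals.

\begin{proposition}
Let $\alpha\in\{a,b\}^\omega$ not be ultimately periodic. Let $\Obs$ consist of the formulae $\dia w\true$ such that $w\in\{a,b\}^*$ is not a prefix of $\alpha$. Then $\Obs\cup\{\phi_\infty\}$ is a logic for $\Obs$ in which $\phi_\infty$ is consistent and prime but not characteristic.
\end{proposition}

\begin{proof}
A finite-state model of $\phi_\infty$ has an infinite trace over $\{a,b\}$ other than $\alpha$. So it satisfies formulae $\dia w\true\in\Obs$ with $w$ arbitrarily long. Every finite-state process above it does too, and therefore satisfies $\phi_\infty$. Hence we have a logic for $\Obs$.

Any finite subset of $\Obs$ is falsified by an ultimately periodic word that agrees with $\alpha$ for long enough. So $\phi_\infty$ is prime and entails no member of $\Obs$. Since each of its models satisfies some member of $\Obs$, condition~\eqref{eq:least} fails.
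\end{proof}

The second restriction is that the formulae $\gamma$ are $\Sigma$-universal. It excludes the first two logics for which characterization by primality was proved.

In the logic of modal refinement~\cite{BL92}, diamonds refer to the must transitions of a modal transition system and boxes to its may transitions. In that of covariant-contravariant simulation~\cite{AFFIP11}, take $\Act=\{a,b,c\}$, with $a,b$ covariant and $c$ contravariant. The modalities are then $\dia a$, $\dia b$ and $[c]$, and we refer to $a$- and $b$-transitions as must transitions and to $c$-transitions as may transitions.

Both logics have $\true$, $\false$, $\wedge$ and $\vee$. In both, $p$ is below $q$ if the must transitions of $p$ are matched by $q$ and the may transitions of $q$ are matched by $p$, coinductively. Their formulae are preserved upwards. By finite unfolding, as in (F3), this remains true over finite-state systems when greatest fixed points are added.

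\begin{proposition}\label{prop:mts}
Extend either logic with greatest fixed points, and interpret it over finite-state systems with actions $a,b,c$. Then $[c]\phi_\infty$ is consistent and prime but not characteristic.
\end{proposition}

\begin{proof}
Write $\phi=[c]\phi_\infty$. It holds at a state without transitions, so it is consistent. Suppose that $\phi$ entails none of $\psi_1,\dots,\psi_m$, and let $q_i$ satisfy $\phi$ and falsify $\psi_i$. Let $q$ be a new state with no must transitions and with all the may transitions of $q_1,\dots,q_m$. Then $q$ satisfies $\phi$. It is below every $q_i$, so it falsifies every $\psi_i$. Hence $\phi$ is prime.

Now let $p$ be any finite-state model of $\phi$, and let $x_1,\dots,x_h$ be its may successors under $c$. Choose $N$ with $2^N>h$. As $x_i\models\phi_\infty$, there is a word $w_i\in\{a,b\}^N$ with $x_i\models\dia{w_i}\true$. So $p$ satisfies
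\[
\psi=[c]\textstyle\bigvee_{i\le h}\dia{w_i}\true .
\]
Pick $w\in\{a,b\}^N$ different from all the $w_i$. Consider the process whose only path is labelled by $cwa^\omega$; for modal refinement, let each of its transitions be both may and must. It satisfies $\phi$ but not $\psi$. So~\eqref{eq:least} fails for $p$.
\end{proof}

\section{Conclusions and future directions}

Throughout van Glabbeek's spectrum, consistency and primality identify the characteristic formulae even in the presence of loops and of one kind of fixed point. For the simulation-based semantics this is best possible in the fixed-point hierarchy, since the correspondence already fails for alternation-free formulae. It also extends to conformance simulation, whereas recursion destroys it for modal refinement and covariant-contravariant simulation.

Two questions remain. First, Theorem~\ref{thm:mixed} does not cover the linear time semantics. We have not determined which of them admit characterization by primality for all the formulae of the $\mu$-calculus that they preserve. Second, the bound in Remark~\ref{rem:bound} is triply exponential, and we make no claim that it is tight. The size of least models and the complexity of the problem in Corollary~\ref{cor:bijection} are the natural next steps towards a recursive counterpart of the classification in~\cite{AACI25}.

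\end{document}
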